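\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sel}{\mathrm{Sel}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The $\lambda$-invariant for twists of Gross curves]
{A short proof of Li's formula for the $\lambda$-invariant attached to quadratic twists of Gross curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K=\BQ(\sqrt{-q})$ with $q\equiv 7 \bmod 8$ prime, let $\fp$ be a prime of $K$ above $2$, and let $K_\infty/K$ be the $\BZ_2$-extension ramified only at $\fp$. Jianing Li proved that the $\fp$-ramified Iwasawa modules of certain quadratic and biquadratic extensions of $K_\infty$ are free over $\BZ_2$, and found their ranks. We give a short proof of his theorem. A count of $S$-units and the vanishing of a Brauer group show that a $1$-cocycle over $K_\infty$ can be prescribed freely and uniquely at the primes not above $\fp$. Freeness and the rank then follow together, for every finite Galois $2$-extension of $K_\infty$.
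\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of an exact formula, due to Li \cite{Li}, for the $\lambda$-invariants of some Iwasawa modules at the prime $2$. The formula is parallel to those of Kida \cite{K} and Ferrero \cite{Fer} for cyclotomic $\BZ_2$-extensions, and it governs infinite descent on quadratic twists of the Gross curves.

\medskip

Fix a prime $q\equiv 7\bmod 8$ and put $K=\BQ(\sqrt{-q})$. By genus theory the class number $h$ of $K$ is odd. We have $2\CO_K=\fp\fp^*$, where we label the factors so that the embedding $\iota_\fp:K\to\BQ_2$ given by $\fp$ sends $\sqrt{-q}$ into $1+4\BZ_2$. Denote by $K_\infty$ the $\BZ_2$-extension of $K$ unramified outside $\fp$, and by $K_n$ its subfield of degree $2^n$ over $K$. For an algebraic extension $L$ of $K$, put $L_\infty=LK_\infty$, let $M(L)$ be the maximal abelian pro-$2$ extension of $L$ unramified away from $\fp$, and put $X(L)=\Gal(M(L)/L)$. As in \cite{Li}, we take $R\in\CO_K$ subject to the following condition.

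\medskip

\noindent\emph{Twisting Hypothesis.} The element $R$ is prime to $q$, is congruent to $1$ modulo $4\CO_K$, and has odd valuation at every prime dividing it.

\medskip

\noindent The fields to be studied are
\[
F=K\Bigl(\sqrt{-\sqrt{-q}R}\Bigr),\quad F'=K\Bigl(\sqrt{\sqrt{-q}R}\Bigr),\quad D=K(\sqrt{-1}),\quad J=FF'=FD.
\]
Write $s_\infty(R)$ for the number of primes of $K_\infty$ which divide $\sqrt{-q}R$.

\begin{thm}[Li {\cite[Theorem 1.1]{Li}}]\label{thm:main}
For every $R$ satisfying the Twisting Hypothesis, there are isomorphisms of $\BZ_2$-modules
\begin{enumerate}
\item[(i)] $X(F_\infty)\cong\BZ_2^{s_\infty(R)-1}$;
\item[(ii)] $X(F'_\infty)\cong\BZ_2^{s_\infty(R)}$ and $X(J_\infty)\cong\BZ_2^{2s_\infty(R)-1}$, provided $q\equiv 7\bmod 16$.
\end{enumerate}
\end{thm}

\noindent We obtain all three isomorphisms from one statement.

\begin{thm}\label{thm:general}
Let $L/K_\infty$ be a Galois extension whose degree $d$ is a power of $2$. For each finite prime $v\nmid\fp$ of $K_\infty$, let $g_v$ be the number of primes of $L$ above $v$. Then $g_v=d$ for all but finitely many $v$, and $X(L)$ is a free $\BZ_2$-module of rank
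\[
\sum_{v\nmid\fp}(d-g_v)-(d-1).
\]
\end{thm}

Before Li's work, Choi and Coates \cite{CC} had proved freeness and the upper bound for the rank in (i) when $q=7$, and Coates, Li and Li \cite{CLL} had determined $X(J_\infty)$ when $R=1$ and $q\equiv 7\bmod 16$. The proof in \cite{Li} has four parts. Freeness comes from Greenberg's theorem \cite{GR} on finite submodules of Iwasawa modules. The upper bound comes from Nakayama's lemma and a lemma attributed to Sharifi. The lower bound comes from Kummer generators, constructed with Chevalley's formula for ray class groups. Finally, $J_\infty$ is reached through a rank relation for biquadratic extensions. The present proof needs none of these four steps. Its global inputs are the reciprocity law for $K$, Dirichlet's $S$-unit theorem, and the Hasse principle for Brauer groups. Everything else is Kummer theory and elementary group cohomology.

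The techniques have classical sources. Riemann--Hurwitz formulas of the same shape as Theorem~\ref{thm:general}, for Selmer groups of elliptic curves with complex multiplication, are due to Wingberg \cite{W2}; see also Michel \cite{M}. Our Proposition~\ref{prop:cocycle} is a linear form of the decompositions of Galois groups into free products of local groups studied by Neukirch \cite{N} and Wingberg \cite{W1} (see \cite[Chapter X]{NSW}). Its proof, in which a global lift is corrected by a character, follows the method of Scholz and Reichardt \cite[Chapter 2]{S2}. The count in Lemma~\ref{lem:quadratic} is of the kind Shafarevich used to find the number of generators of a Galois group with restricted ramification. We use no theorem on free products or Riemann--Hurwitz formulas. What we add is the observation that, over $K_\infty$, these elementary arguments already give the whole of Theorem~\ref{thm:main}.

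\section{Preliminaries}

Every field we consider is totally complex, so infinite places play no role. From now on, $v$ denotes a finite prime of $K_\infty$ \emph{not above $\fp$}, and $K_{\infty,v}$ is the union of the completions of the $K_n$ at $v$. Put $G=\Gal(\overline K/K_\infty)$, and fix for each $v$ a decomposition group $G_v\subset G$. All homomorphisms and cochains are continuous.

The first lemma is known (see \cite[\S 2]{CLL}), and we prove it for completeness.

\begin{lem}\label{lem:cft}
{\rm (i)} The prime $\fp$ is totally ramified in $K_\infty$, and every finite prime of $K$ has an open decomposition group in $\Gal(K_\infty/K)$.
{\rm (ii)} We have $X(K_\infty)=0$.
{\rm (iii)} If $q\equiv 7\bmod 16$, then $\fp^*$ is inert in $K_\infty$.
\end{lem}

\begin{proof}
(i) Since $h$ is odd and $\CO_K^\times=\{\pm1\}$, class field theory shows that $\Gal(M(K)/K)$ is equal to its inertia group at $\fp$, and identifies it with $\BZ_2^\times/\{\pm1\}\cong\BZ_2$. In particular $M(K)=K_\infty$. If $\fw\neq\fp$ is a prime of $K$ and $\fw^h=(w)$, then the $h$-th power of the Frobenius of $\fw$ corresponds to $\iota_\fp(w)^{\pm1}$. This class is non-trivial because $w\ne\pm1$, so it generates an open subgroup.

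(ii) The pro-$2$ group $\Gal(M(K_\infty)/K)$ has abelianization $\Gal(M(K)/K)\cong\BZ_2$. By Burnside's basis theorem it is procyclic, hence abelian, and so $M(K_\infty)=K_\infty$.

(iii) Let $w=(a+b\sqrt{-q})/2$, with $a,b\in\BZ$, generate $(\fp^*)^h$, and put $x=\iota_\fp(w)\in\BZ_2^\times$. From $w\bar w=2^h$ we get
\[
a^2+qb^2=2^{h+2},\qquad b\,\iota_\fp(\sqrt{-q})=x-2^hx^{-1}.
\]
The second equation shows that $b$ is odd. As $h$ is odd, the first shows that $2$ is a square modulo every prime factor of $b$. Hence $b\equiv\pm1\bmod 8$ and $b^2\equiv1\bmod 16$. (This device is used in the proof of \cite[Proposition 2.2]{CLL}.) Squaring the second equation gives
\[
-qb^2=x^2+2^{h+1}(2^{h-1}x^{-2}-1)\equiv x^2\bmod 16,
\]
both for $h=1$ and for $h\geq3$. Thus $x^2\equiv 9\bmod 16$, so $x\equiv\pm3\bmod 8$, and $x$ topologically generates $\BZ_2^\times/\{\pm1\}$.
\end{proof}

Part (i) has two consequences. First, a finite extension of $K_\infty$ is ramified at only finitely many primes, since it comes from an extension of some $K_n$. Secondly, each $K_{\infty,v}$ is the unramified $\BZ_2$-extension of a completion of $K$, so no finite extension of $K_{\infty,v}$ has an unramified quadratic extension. Therefore, for every finite extension $L$ of $K_\infty$,
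\begin{equation}\label{eq:split}
\begin{gathered}
\text{a prime of $L$ not above $\fp$ is unramified in a Galois $2$-extension of $L$}\\
\text{if and only if it splits completely there.}
\end{gathered}
\end{equation}
In particular, in a finite Galois $2$-extension of $K_\infty$ all but finitely many $v$ split completely.

\begin{lem}\label{lem:quadratic}
Restriction is an isomorphism $\Hom(G,\BF_2)\to\bigoplus_v\Hom(G_v,\BF_2)$.
\end{lem}

\begin{proof}
The image lies in the direct sum by the remark just made, and the map is injective because $X(K_\infty)=0$. By Kummer theory it remains to find, given $v$ and $\beta\in K_{\infty,v}^\times$, an element $\alpha\in K_\infty^\times$ such that $\alpha/\beta$ is a square in $K_{\infty,v}$ and $\alpha$ is a square in $K_{\infty,v'}$ for all $v'\neq v$.

Choose $n$ so large that $v$ is the only prime of $K_\infty$ above its restriction $u_0$ to $K_n$, and that $\beta\in K_{n,u_0}$. Let $S$ consist of $u_0$ and the primes of $K_n$ above $\fp^*$. Let $E\subset K_n^\times$ be the group of elements which are units outside $S$ and the prime above $\fp$. The field $K_n$ has $2^n$ complex places, so by Dirichlet's theorem $E$ has rank $2^n+\#S$. Its torsion subgroup is cyclic of even order, whence
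\[
\dim_{\BF_2}E/E^2=2^n+\#S+1.
\]
For $u\in S$, let $Q_u$ be the quotient of $K_{n,u}^\times/K_{n,u}^{\times2}$ by the class which defines the unramified quadratic extension. Its dimension is $1$ if $u\nmid 2$, and $1+[K_{n,u}:\BQ_2]$ if $u\mid\fp^*$. The local degrees above $\fp^*$ add up to $2^n$, whence
\[
\dim_{\BF_2}\bigoplus_{u\in S}Q_u=2^n+\#S.
\]
If $\alpha\in E$ has trivial image in every $Q_u$, then $K_n(\sqrt\alpha)/K_n$ is unramified outside $\fp$. By Lemma~\ref{lem:cft}(ii), $\sqrt\alpha$ then lies in $K_\infty$, and so in $K_{n+1}$. As $E/E^2$ embeds in $K_n^\times/K_n^{\times2}$, the kernel of $E/E^2\to\bigoplus_{u\in S}Q_u$ has dimension at most $1$. Comparing dimensions, this map is onto.

Take $\alpha\in E$ with the same image as $\beta$ in $Q_{u_0}$, and with trivial image in the other $Q_u$. Then $\sqrt{\alpha/\beta}$ is unramified over $K_{n,u_0}$, and $\sqrt\alpha$ is unramified at every other prime of $K_n$ not above $\fp$. Since the fields $K_{\infty,v}$ and $K_{\infty,v'}$ have no unramified quadratic extensions, $\alpha$ is as required.
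\end{proof}

The next lemma is a standard fact (cf. \cite[Chapter II, \S 3.3]{S1}).

\begin{lem}\label{lem:brauer}
We have $H^2(G,\BF_2)=0$.
\end{lem}

\begin{proof}
This group is the direct limit of the $2$-torsion subgroups of the Brauer groups of the $K_n$. A class of order $2$ over $K_n$ has a non-zero local invariant at only finitely many primes. By Lemma~\ref{lem:cft}(i), $K_m/K_n$ has even local degree at all of them once $m$ is large. Restriction multiplies invariants by the local degree, so all the invariants vanish over $K_m$. By the Albert--Brauer--Hasse--Noether theorem, a Brauer class over a number field whose local invariants all vanish is zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We write $Z^1$ and $B^1$ for the groups of $1$-cocycles and $1$-coboundaries. The key point is that Lemma~\ref{lem:quadratic} extends to non-trivial modules, provided one uses cocycles in place of cohomology classes.

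\begin{prop}\label{prop:cocycle}
Let $A$ be a discrete $2$-primary torsion module on which $G$ acts through a finite $2$-group $\Delta$. Then restriction is an isomorphism
\[
Z^1(G,A)\longrightarrow\bigoplus_v Z^1(G_v,A).
\]
\end{prop}

\begin{proof}
Each cocycle takes values in a finite submodule, so we may assume that $A$ is finite. A cocycle $c$ defines a homomorphism $g\mapsto(c(g),g)$ from $G$ to the finite $2$-group $A\rtimes\Delta$. This homomorphism is trivial on all but finitely many $G_v$, so the image of restriction does lie in the direct sum.

We use induction on $\#A$, the case $A=0$ being trivial. If $A\neq0$, then $A$ has a submodule $A_0\cong\BF_2$ with trivial action, because $\Delta$ is a $2$-group. The assertion holds for $A_0$ by Lemma~\ref{lem:quadratic}, and for $A/A_0$ by induction. So a cocycle which vanishes on every $G_v$ takes values in $A_0$, and is therefore zero.

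Now let $(c_v)\in\bigoplus_vZ^1(G_v,A)$. Choose $\bar c\in Z^1(G,A/A_0)$ with restrictions $c_v\bmod A_0$, and lift it to a cochain $c:G\to A$. The coboundary of $c$ is a $2$-cocycle with values in $A_0$. By Lemma~\ref{lem:brauer}, we can change $c$ by a cochain with values in $A_0$ so that it becomes a cocycle. The differences $c_v-c|_{G_v}$ then form an element of $\bigoplus_v\Hom(G_v,A_0)$, which by Lemma~\ref{lem:quadratic} comes from some $\psi\in\Hom(G,A_0)$. The cocycle $c+\psi$ restricts to $c_v$ for every $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We saw in \S2 that $g_v=d$ for all but finitely many $v$. Put $W=\BQ_2/\BZ_2$, $H=\Gal(\overline K/L)$ and $\Delta=G/H$. Let $A$ be the group of maps $f:\Delta\to W$, with the action $(gf)(x)=f(xg)$. Shapiro's lemma gives an isomorphism
\[
H^1(G,A)\cong\Hom(H,W),\qquad [c]\mapsto\chi_c,\quad \chi_c(\tau)=c(\tau)(1).
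\]
As $H$ acts trivially on $A$, we have $\chi_c(g\tau g^{-1})=c(\tau)(g)$ for all $g\in G$ and $\tau\in H$.

Let $\Delta_v$ be the image of $G_v$ in $\Delta$. Splitting $\Delta$ into its $g_v$ cosets $x\Delta_v$ writes the $G_v$-module $A$ as a sum of $g_v$ modules coinduced from $H\cap G_v$. By Shapiro's lemma again, $c|_{G_v}$ is a coboundary if and only if $c$ vanishes on $H\cap G_v$, that is, if and only if $\chi_c$ vanishes on all $G$-conjugates of $H\cap G_v$. These conjugates are the decomposition groups of the primes of $L$ above $v$. By \eqref{eq:split}, the condition therefore says that $\chi_c$ is unramified above $v$. Hence
\begin{align*}
\Hom(X(L),W)&\cong\{c\in Z^1(G,A): c|_{G_v}\in B^1(G_v,A)\text{ for all }v\}\big/B^1(G,A)\\
&\cong\Bigl(\bigoplus_vB^1(G_v,A)\Bigr)\Big/B^1(G,A),
\end{align*}
where the second isomorphism, and the embedding of $B^1(G,A)$ in the direct sum, are given by Proposition~\ref{prop:cocycle}.

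Now $A^{G_v}$ consists of the maps which are constant on each coset $x\Delta_v$, so $B^1(G_v,A)\cong A/A^{G_v}\cong W^{d-g_v}$. In the same way $B^1(G,A)\cong W^{d-1}$. Taking Pontryagin duals, we obtain an exact sequence of $\BZ_2$-modules
\[
0\longrightarrow X(L)\longrightarrow\bigoplus_v\BZ_2^{d-g_v}\longrightarrow\BZ_2^{d-1}\longrightarrow0.
\]
Thus $X(L)$ is free of the stated rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=s_\infty(R)$, and let $t$ be the number of primes of $K_\infty$ above $\fp^*$. The element $\sqrt{-q}R$ is prime to $2$ and has odd valuation at each prime dividing it. In $K_{\fp^*}=\BQ_2$ it is congruent to $-1$ modulo $4$, by our choice of $\fp$ and because $R\equiv1\bmod 4\CO_K$. Hence, apart from $\fp$, the extension $F/K$ is ramified exactly at the divisors of $\sqrt{-q}R$, the extension $D/K$ exactly at $\fp^*$, and $F'/K$ at all of these primes and no others.

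Since $K_\infty/K$ is unramified outside $\fp$, the fields $F_\infty$, $D_\infty$, $F'_\infty$ are quadratic over $K_\infty$, and are ramified at exactly $s$, $t$, $s+t$ of the primes $v$ respectively. By \eqref{eq:split}, every other $v$ splits. The extension $J_\infty/K_\infty$ has degree $4$. Each of the $s+t$ primes ramifies in one of $F_\infty$, $D_\infty$ and splits in the other, so it has $g_v=2$ in $J_\infty$, while every other $v$ has $g_v=4$. Theorem~\ref{thm:general} now gives, for every $q\equiv7\bmod 8$,
\begin{equation}\label{eq:ranks}
X(F_\infty)\cong\BZ_2^{s-1},\qquad X(F'_\infty)\cong\BZ_2^{s+t-1},\qquad X(J_\infty)\cong\BZ_2^{2(s+t)-3}.
\end{equation}
The first isomorphism is (i). If $q\equiv7\bmod 16$, then $t=1$ by Lemma~\ref{lem:cft}(iii), and the other two give (ii).
\end{proof}

\section{Reformulation in terms of Selmer groups}

This section is not needed for the proofs above. Let $B/K$ be the Weil restriction of the Gross curve from the Hilbert class field of $K$, let $B^{(R)}$ be its twist by $K(\sqrt R)/K$, and let $\fP$ be the degree one prime of its endomorphism ring above $\fp$ specified in \cite[\S4]{Li}. For $L=F_\infty$ or $J_\infty$, the descent recorded in \cite[Theorem 4.2]{Li} identifies $\Sel_{\fP^\infty}(B^{(R)}/L)$ with $\Hom(X(L),B^{(R)}_{\fP^\infty})$, and $B^{(R)}_{\fP^\infty}\cong\BQ_2/\BZ_2$ as a group. With this identification, \eqref{eq:ranks} reads
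\[
\Sel_{\fP^\infty}(B^{(R)}/F_\infty)\cong(\BQ_2/\BZ_2)^{s-1},\qquad
\Sel_{\fP^\infty}(B^{(R)}/J_\infty)\cong(\BQ_2/\BZ_2)^{2(s+t)-3}.
\]
This recovers \cite[Theorem 4.3]{Li}, and extends its second assertion to primes $q\equiv15\bmod 16$.

\end{document}
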